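\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fr}{\mathfrak}
\newcommand{\bb}{\mathbb}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Betti numbers and the nerve of a compact homogeneous space}
\author{Claude}
\date{Autonomous unpublished manuscript}

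\begin{abstract}
The nerve of a compact homogeneous space $M=G/H$ is a polyhedron built from the subalgebras between $\fr h$ and $\fr g$. If it is not contractible, then $M$ carries an invariant Einstein metric. B\"ohm and Kerr asked for topological invariants of $M$ which are related to the nerve. We prove that the nerve is always $(b_2(M)+b_3(M)-3)$-connected, and that this is optimal for every pair of Betti numbers. In the equal rank case the torsion of $H_2(M;\bb Z)$ contributes as well, and homology of the nerve in degree $b_2(M)-2$ forces $M$ to be a flag manifold. Consequently, nonzero homology of the nerve yields an Einstein metric of augmented coindex at least $b_2(M)+b_3(M)-1$.
\end{abstract}

\maketitle

\section{Introduction}

In 1986 Wang and Ziller \cite{WZ} proved that a compact homogeneous space $M=G/H$ has an invariant Einstein metric when $\fr h$ is a maximal subalgebra of $\fr g$. This was the first of a series of existence theorems whose hypotheses involve only the intermediate subalgebras $\fr h\subset\fr k\subset\fr g$. It was followed by the graph theorem of B\"ohm, Wang and Ziller \cite{BWZ}, by B\"ohm's simplicial complex $\Delta_{G/H}$ \cite{Bo} and by Graev's nerve $X_{G/H}$ \cite{Gr}. If either of these two spaces is not contractible, then an invariant Einstein metric exists. Both are defined by Lie theory alone, and B\"ohm and Kerr posed the following problem (see \cite[Problem 7]{BK}).

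\smallskip
\noindent{\bf Problem.} {\it Find topological invariants of $G/H$ which have consequences for $X_{G/H}$, or which are constrained by the topology of $X_{G/H}$. In particular, if $\rk G=\rk H$, does non-contractibility of $X_{G/H}$ say anything about the topology of $G/H$?}

\smallskip
The nerve has been computed for several families. Rau{\ss}e \cite{Ra} treated the spaces of equal rank. For a classical simple group he showed that non-contractibility depends only on the types of the simple factors of $H$. Products and Stiefel manifolds are discussed in \cite{Bo,BK}. We know of no general result which links the nerve to the topology of $M$. There is also an obvious limitation: the manifold $\bb CP^3$ has one presentation with contractible nerve and one with non-contractible nerve (Remark \ref{cp3}). So no invariant of the manifold can decide whether the nerve is contractible.

In this paper we show that the topology of $M$ does control the degrees in which the nerve can have homotopy or homology. We write $b_i=b_i(M)$ for the real Betti numbers. As usual, $(-1)$-connected means non-empty, every space is $n$-connected for $n\le-2$, and $S^{-1}=\emptyset$. Table 1 lists some examples, which are verified in Section \ref{examples}. There $F$ is a compact connected simple Lie group, $n\geq2$, and $\bigvee S^{k}$ stands for a wedge of $(n-1)!$ spheres.

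\smallskip
\begin{center}
{\small {\bf Table 1.} Low degree homology of $G/H$ and the homotopy type of the nerve.}

\smallskip
\begin{tabular}{l|c|c|c|c}
$G/H$ & $b_2$ & $b_3$ & $H_2(G/H;\bb Z)$ & $X_{G/H}$\\
\hline
$(S^2)^p\times(S^3)^q$ & $p$ & $q$ & $\bb Z^p$ & $S^{p+q-2}$\\
$\SU_n/T^{n-1}$ & $n-1$ & $0$ & $\bb Z^{n-1}$ & $\bigvee S^{n-3}$\\
$F^n/\mathrm{diag}\,F$, $\pi_1(F)=0$ & $0$ & $n-1$ & $0$ & $\bigvee S^{n-3}$\\
$\SO_{4n}/(\SO_4)^n$ & $0$ & $0$ & $\bb Z_2^{n-1}$ & $\bigvee S^{n-3}$\\
$\Spin_{28}/\PSO_8$ & $0$ & $0$ & $\bb Z_2^2$ & $\emptyset$\\
\hline
\end{tabular}
\end{center}
\smallskip

The proof uses two kinds of homogeneous fibrations of $M$. Second cohomology comes from the centre of $H$, whose subtori define fibrations over flag manifolds. These give a part of the nerve which is modelled on a hyperplane arrangement. Third cohomology comes from relations among the Killing forms of the simple factors of $G$, and dividing by one such factor gives a contractible part of the nerve. In both cases we show that the fibre of every remaining fibration inherits almost all of the cohomology in question, and we argue by induction. The result is as follows.

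\begin{theorem}\label{main}
Let $G$ be a compact connected Lie group and $H\neq G$ a closed connected subgroup such that $M=G/H$ has finite fundamental group.

(a) The nerve $X_{G/H}$ and the complex $\Delta_{G/H}$ are $(b_2+b_3-3)$-connected.

(b) If $\rk G=\rk H$ and $d$ is the minimal number of generators of $H_2(M;\bb Z)$, then $X_{G/H}$ is $(d-3)$-connected.

(c) If $X_{G/H}$ is not $(b_2-2)$-connected, then $b_3=0$ and the universal cover of $M$ is a principal torus bundle over a flag manifold of $G$. If in addition $\rk G=\rk H$, then $M$ is itself a flag manifold, and in particular it is K\"ahler.

(d) The bound in (a) is attained for every pair $(b_2,b_3)\ne(0,0)$, and the bound in (b) is attained for every $d\geq 1$, even with $b_2=0$. One cannot add $b_4$ to the sum in (a), and one cannot drop the rank assumption in (b).
\end{theorem}

Read in the opposite direction, the theorem restricts the topology of the spaces to which the existence theory applies. Recall that the \emph{augmented coindex} of an invariant Einstein metric is the number of non-negative eigenvalues of the Hessian of the scalar curvature on the invariant metrics of fixed volume.

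\begin{corol}\label{cor}
Let $M=G/H$ be as in Theorem \ref{main}.

(a) If $X_{G/H}$ is not $q$-connected, then $b_2+b_3\le q+2$. In the equal rank case $H_2(M;\bb Z)$ is then generated by $q+2$ elements. In particular, the graph theorem of \cite{BWZ} can apply only when $b_2+b_3\le2$.

(b) Suppose that $X_{G/H}$ has nonzero reduced homology over some field. This holds whenever $X_{G/H}$ is not contractible and $b_2+b_3\ge4$. Then $M$ has a $G$-invariant Einstein metric of augmented coindex at least $b_2+b_3-1$, and at least $d-1$ in the equal rank case.
\end{corol}

Lower bounds for the coindex in terms of Betti numbers are known for special geometries, namely for K\"ahler--Einstein metrics \cite{CHI} and for nearly K\"ahler six-manifolds \cite{SWW}. They are obtained from harmonic forms. No such bound holds for all homogeneous Einstein metrics, since the standard metric on $\mathrm E_8/T^8$ is a local maximum of the scalar curvature among invariant metrics of fixed volume \cite{LL}. Our tools come instead from the topology of posets \cite{Fo,Qu,Bj}. The argument for $b_3$ is modelled on the homotopy complementation formula of Bj\"orner and Walker \cite{BW}, which Kratzer and Th\'evenaz \cite{KT} applied to subgroup lattices of finite groups, and which \v{Z}ivaljevi\'c \cite{Zi} studied for topological posets. The problem of B\"ohm and Kerr is open-ended, and we do not claim that Theorem \ref{main} exhausts the relations between $M$ and its nerve.

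\section{Intermediate subalgebras and the nerve}\label{prel}

Let $\fr g$ be a compact Lie algebra with an invariant inner product. For a subspace $\fr k$ let $P_{\fr k}$ be the orthogonal projection with kernel $\fr k$. Let $\cP$ be a compact subset of the disjoint union of the Grassmannians of $\fr g$, ordered by inclusion. Its \emph{realization} is the compact set
\[
|\cP|=\Big\{\sum_i t_iP_{\fr k_i}\ :\ \fr k_1\subset\dots\subset\fr k_m\ \text{in}\ \cP,\ \ t_i\ge0,\ \ \sum_i t_i=1\Big\}\subset\End(\fr g).
\]
For finite $\cP$ this is the order complex. For $x\in|\cP|$ and $0\le u<1$, let $\sigma_x(u)$ be the sum of the eigenspaces of $x$ with eigenvalue at most $u$. Then $\sigma_x(u)=\fr k_i$ for $t_1+\dots+t_{i-1}\le u<t_1+\dots+t_i$. Hence $x$ determines its chain and its weights, and $x=\int_0^1P_{\sigma_x(u)}\,du$.

The next lemma is Quillen's order homotopy \cite{Qu} in the present setting.

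\begin{lemma}\label{order}
A continuous order preserving map $f:\cP\to\cP'$ induces a continuous map $|f|:|\cP|\to|\cP'|$, in a functorial way. If $f(\fr k)\subset g(\fr k)$ for all $\fr k$, then $|f|$ and $|g|$ are homotopic. In particular, for a continuous order preserving map $f:\cP\to\cP$ the following hold.

(i) If $f\circ f=f$, and either $f(\fr k)\subset\fr k$ for all $\fr k$ or $f(\fr k)\supset\fr k$ for all $\fr k$, then $|\cP|\simeq|f(\cP)|$.

(ii) If $\fr k_0\in\cP$ and $f(\fr k)$ contains both $\fr k$ and $\fr k_0$ for all $\fr k$, then $|\cP|$ is contractible.
\end{lemma}

\begin{proof}
Put $|f|(x)=\int_0^1P_{f(\sigma_x(u))}\,du$ and use the homotopy
\[
(x,\tau)\longmapsto\int_0^\tau P_{f(\sigma_x(u))}\,du+\int_\tau^1P_{g(\sigma_x(u))}\,du .
\]
The subspaces which occur form a chain, so the values lie in $|\cP'|$. The weighted chains of length $\dim\fr g+1$, with repetitions allowed, form a compact space which maps onto $|\cP|$. This surjection is therefore a quotient map, and the formulas above are visibly continuous on weighted chains.
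\end{proof}

Now let $M=G/H$ be as in Theorem \ref{main}. A subalgebra $\fr k$ with $\fr h\subsetneq\fr k\subsetneq\fr g$ is \emph{toral} if it is an abelian extension of $\fr h$, that is, if $[\fr k,\fr k]=[\fr h,\fr h]$. Let $\cN$ be the set of non-toral intermediate subalgebras. The \emph{nerve} is $X_{G/H}=|\cN|$. It is a compact semi-algebraic set, hence a polyhedron. B\"ohm's complex is
\[
\Delta_{G/H}=X_{G/AH},
\]
where $A$ is a maximal torus in a compact complement of $H$ in its normalizer. We refer to \cite{BK} for these facts. The following result is needed only for Corollary \ref{cor}(b).

\begin{theorem}[\cite{Gr}, \cite{BK}; see also \cite{Bo}]\label{graev}
If $X_{G/H}$ is not contractible, then $G/H$ has a $G$-invariant Einstein metric. If $\tilde H_q(X_{G/H};\bb F)\ne0$ for a field $\bb F$, then there is one of augmented coindex at least $q+1$.
\end{theorem}

We also use the basic fact on geometric lattices.

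\begin{theorem}[\cite{Fo}, \cite{Qu}; see \cite{Bj}]\label{folkman}
Let $E$ be a finite spanning subset of a vector space of dimension $r\geq1$ over a field. The poset of nonzero proper subspaces spanned by subsets of $E$ is homotopy equivalent to a wedge of spheres of dimension $r-2$. In particular it is $(r-3)$-connected.
\end{theorem}

\section{Semisimple subalgebras and triples of Type I and II}\label{triples}

\subsection{A smaller model of the nerve}
For the induction it is convenient to keep only the semisimple part of an intermediate subalgebra.

\begin{definition}
A \emph{triple} $(\fr g,\fr h,\fr h_0)$ consists of a compact semisimple Lie algebra $\fr g$ and subalgebras $\fr h_0\subset\fr h\subsetneq\fr g$ with $[\fr h,\fr h]\subset\fr h_0$. We denote by $\cS(\fr g,\fr h)$ the set of semisimple subalgebras $\fr s$ such that
\[
[\fr h,\fr h]\subsetneq\fr s\subsetneq\fr g,\qquad[\fr h,\fr s]\subset\fr s .
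\]
\end{definition}

The subalgebras $\fr h$ and $\fr h_0$ need not belong to closed subgroups. Let $C$ be the centralizer of $\fr h$ in the adjoint group of $\fr g$. It is a compact group acting on $\cS(\fr g,\fr h)$.

\begin{lemma}\label{finite}
The set $\cS(\fr g,\fr h)$ consists of finitely many $C$-orbits. Hence it is compact, and $C$-equivariant maps defined on a union of orbits are continuous.
\end{lemma}

\begin{proof}
It is classical that $\fr g$ has finitely many conjugacy classes of semisimple subalgebras. Each class is a compact homogeneous manifold of the adjoint group. Its members normalized by $\fr h$ are the fixed points of the closure $\bar H$ of the connected subgroup generated by $\fr h$, so they form a compact submanifold. The tangent space at a fixed point $\fr s$ is $(\fr g/\fr n_{\fr g}(\fr s))^{\bar H}$, where $\fr n_{\fr g}(\fr s)$ is the normalizer. Since $\bar H$ is compact, this space is the image of $\fr g^{\bar H}$, the Lie algebra of $C$. Thus the $C$-orbits are open in the fixed point set, and there are finitely many of them.
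\end{proof}

Let us return to $M=G/H$, with $G$ not necessarily semisimple. Put $\fr g_s=[\fr g,\fr g]$, let $\fr h_s$ be the projection of $\fr h$ to $\fr g_s$ along the centre of $\fr g$, and put $\fr h_0=\fr h\cap\fr g_s$. The space $M$ fibres with connected fibres over a torus with Lie algebra $\fr g/(\fr h+\fr g_s)$. As $\pi_1(M)$ is finite, we have $\fr g=\fr h+\fr g_s$. In particular $[\fr h,\fr h]\neq\fr g_s$, and $(\fr g_s,\fr h_s,\fr h_0)$ is a triple. We call it the \emph{triple of} $G/H$.

\begin{prop}\label{model}
The nerve $X_{G/H}$ is homotopy equivalent to $|\cS(\fr g_s,\fr h_s)|$.
\end{prop}

\begin{proof}
Let $\fr k_n\in\cN$ converge to a subspace $\fr k$. We decompose $\fr k_n$ orthogonally into $[\fr k_n,\fr k_n]$ and its centre. Along a subsequence the first summands lie in one conjugacy class and converge to a member $\fr s$ of it. The centres converge to an abelian subalgebra which commutes with $\fr s$. So $\fr k$ is a subalgebra with $[\fr k,\fr k]=\fr s$. It follows that $\cN$ is compact and that $\fr k\mapsto[\fr k,\fr k]$ is continuous on $\cN$.

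This map takes values in $\cS=\cS(\fr g_s,\fr h_s)$. Indeed, $[\fr k,\fr k]\ne[\fr h,\fr h]$ because $\fr k$ is non-toral, and $[\fr k,\fr k]\neq\fr g_s$ because $\fr h+\fr g_s=\fr g$. Conversely, for $\fr s\in\cS$ the subalgebra $\fr h+\fr s$ has derived algebra $\fr s$, so it belongs to $\cN$. The map $\fr s\mapsto\fr h+\fr s$ is continuous by Lemma \ref{finite}. One composition of the two maps is the identity of $\cS$, and the other sends $\fr k$ to $\fr h+[\fr k,\fr k]\subset\fr k$. We conclude by Lemma \ref{order}.
\end{proof}

\subsection{Passing to a fibre}
Let $(\fr g,\fr h,\fr h_0)$ be a triple and $\fr s\in\cS(\fr g,\fr h)$. The normalizer of $\fr s$ is the orthogonal sum of $\fr s$ and its centralizer $\fr z_{\fr g}(\fr s)$. Hence the orthogonal projection $\pi_{\fr s}:\fr h\to\fr s$ is a homomorphism, it is the identity on $[\fr h,\fr h]$, and
\begin{equation}\label{proj}
X-\pi_{\fr s}X\in\fr z_{\fr g}(\fr s)\qquad\text{for all }X\in\fr h .
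\end{equation}
Thus $(\fr s,\pi_{\fr s}\fr h,\pi_{\fr s}\fr h_0)$ is a triple of smaller dimension, and
\begin{equation}\label{link}
\{\fr s'\in\cS(\fr g,\fr h):\fr s'\subsetneq\fr s\}=\cS(\fr s,\pi_{\fr s}\fr h).
\end{equation}
We call a subset $\cP\subset\cS(\fr g,\fr h)$ an \emph{ideal} if it is $C$-invariant and contains, with each of its elements, all smaller elements of $\cS(\fr g,\fr h)$.

\begin{lemma}\label{glue}
Let $\cP$ be an ideal of $\cS=\cS(\fr g,\fr h)$. Assume that $|\cS(\fr s,\pi_{\fr s}\fr h)|$ is $(n-1)$-connected for every $\fr s\in\cS\setminus\cP$. Then the inclusion $|\cP|\to|\cS|$ is $n$-connected. In particular, if $|\cP|$ is $m$-connected for some $m\le n$, then so is $|\cS|$.
\end{lemma}

\begin{proof}
We add the finitely many missing orbits one at a time, in the order of increasing $\dim\fr s$. Suppose that $O=C\cdot\fr s$ is added to $\cP'$. Then $\cP'$ contains all elements below a member of $O$, and none above. Consider
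\[
E=\big\{(\fr s',y):\fr s'\in O,\ y\in|\{\fr s''\in\cS:\fr s''\subsetneq\fr s'\}|\big\}.
\]
By \eqref{link}, the projection $E\to O$ is a $C$-homogeneous fibre bundle with fibre $|\cS(\fr s,\pi_{\fr s}\fr h)|$, so it is an $n$-connected map. Every point of $|\cP'\cup O|$ outside $|\cP'|\cup|O|$ is uniquely of the form $(1-t)y+tP_{\fr s'}$ with $(\fr s',y)\in E$ and $0<t<1$. By compactness, $|\cP'\cup O|$ is therefore homeomorphic to the double mapping cylinder of $|\cP'|\leftarrow E\to O$. A homotopy pushout of an $n$-connected map is $n$-connected, so $|\cP'|\to|\cP'\cup O|$ is $n$-connected.
\end{proof}

\subsection{Betti numbers}
For a triple $(\fr g,\fr h,\fr h_0)$ let $\fr z$ be the centre of $\fr h_0$. Then $\fr h_0=[\fr h,\fr h]\oplus\fr z$ and $\fr z$ is central in $\fr h$. Let $\mathcal Q(\fr g,\fr h_0)$ be the space of invariant symmetric bilinear forms on $\fr g$ which vanish on $\fr h_0\times\fr h_0$. We put
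\[
\beta(\fr g,\fr h_0)=\dim\fr z+\dim\mathcal Q(\fr g,\fr h_0).
\]
The following formulas are standard.

\begin{lemma}\label{betti}
For the triple of $G/H$ we have $b_2=\dim\fr z$ and $b_3=\dim\mathcal Q(\fr g_s,\fr h_0)$.
\end{lemma}

\begin{proof}
The real cohomology of both $M$ and its universal cover $\tilde M$ is the relative Lie algebra cohomology $H^*(\fr g,\fr h)$. We have $\tilde M=\tilde G/H_0$, where $\tilde G$ is simply connected with Lie algebra $\fr g_s$ and $H_0$ is connected with Lie algebra $\fr h_0$. Consider the fibration $\tilde G\to\tilde M\to BH_0$. The base has real cohomology only in even degrees, and the fibre has none in degrees one and two. So $H^2(\tilde M)=H^2(BH_0)=\fr z^*$, and $H^3(\tilde M)$ is the kernel of the transgression $H^3(\tilde G)\cong H^4(B\tilde G)\to H^4(BH_0)$. This map is the restriction of invariant quadratic forms from $\fr g_s$ to $\fr h_0$.
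\end{proof}

\begin{definition}
A triple is of \emph{Type I} if $\mathcal Q(\fr g,\fr h_0)=0$, and of \emph{Type II} otherwise.
\end{definition}

\begin{theorem}\label{conn}
For every triple, the space $|\cS(\fr g,\fr h)|$ is $(\beta(\fr g,\fr h_0)-3)$-connected.
\end{theorem}

We prove this by induction on $\dim\fr g$. In Sections \ref{typeI} and \ref{typeII} we fix a triple, we write $\cS=\cS(\fr g,\fr h)$ and $\beta=\beta(\fr g,\fr h_0)$, and we assume the theorem for all triples of smaller dimension. There is nothing to prove if $\beta\le1$.

\section{The nerve of a triple of Type I}\label{typeI}

Here $\beta=r$, where $r=\dim\fr z$, and we may assume $r\geq1$.

\subsection{Centralizers of tori}
Let $R\subset\fr z^*$ be the set of nonzero weights of $\fr z$ on $\fr g\otimes\bb C$. It spans $\fr z^*$, because $\fr g$ has trivial centre. A \emph{flat} is a subspace of $\fr z$ which is an intersection of kernels of elements of $R$. We count $\fr z$ itself as a flat. For a flat $Y$, and for a subalgebra $\fr s$ normalized by $\fr h$, put
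\[
\fr s_Y=[\fr z_{\fr g}(Y),\fr z_{\fr g}(Y)],\qquad Y(\fr s)=\fr z\cap\fr z_{\fr g}(\fr s).
\]
Geometrically, $\fr z_{\fr g}(Y)$ is the isotropy algebra of a flag manifold. It contains $\fr h$, so $\fr s_Y$ is a semisimple subalgebra which contains $[\fr h,\fr h]$ and is normalized by $\fr h$. The subspace $Y(\fr s)$ is the common kernel of the weights of $\fr z$ on $\fr s\otimes\bb C$, so it is a flat. Both constructions reverse inclusions.

\begin{lemma}\label{galois}
For every flat $Y$ we have $Y(\fr s_Y)=Y$. For every $\fr s\in\cS$ we have $\fr s\subset\fr s_{Y(\fr s)}$.
\end{lemma}

\begin{proof}
Clearly $Y\subset Y(\fr s_Y)$. If $\alpha\in R$ vanishes on $Y$, then its weight space lies in $\fr z_{\fr g}(Y)\otimes\bb C$. Since $\fr z\subset\fr z_{\fr g}(Y)$ and $\alpha\ne0$, it even lies in $\fr s_Y\otimes\bb C$. Hence $\alpha$ vanishes on $Y(\fr s_Y)$, and so $Y(\fr s_Y)\subset Y$. The second statement follows from $\fr s=[\fr s,\fr s]$ and $\fr s\subset\fr z_{\fr g}(Y(\fr s))$.
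\end{proof}

\subsection{Connectivity}

\begin{prop}\label{propI}
The space $|\cS|$ is $(r-3)$-connected. If $\fr s_{\fr z}\ne[\fr h,\fr h]$, then it is $(r-2)$-connected.
\end{prop}

\begin{proof}
The group $C$ fixes $\fr z$ pointwise, so
\[
\cP=\{\fr s\in\cS:Y(\fr s)\ne0\}
\]
is an ideal. Let $\fr s\in\cS\setminus\cP$. By \eqref{proj} the kernel of $\pi_{\fr s}$ on $\fr z$ lies in $Y(\fr s)=0$. So $\pi_{\fr s}\fr h_0=[\fr h,\fr h]\oplus\pi_{\fr s}\fr z$ has a centre of dimension $r$, and $\beta(\fr s,\pi_{\fr s}\fr h_0)\ge r$. By induction $|\cS(\fr s,\pi_{\fr s}\fr h)|$ is $(r-3)$-connected. By Lemma \ref{glue} the inclusion $|\cP|\to|\cS|$ is $(r-2)$-connected.

It remains to study $|\cP|$. By Lemma \ref{galois}, the formula $f(\fr s)=\fr s_{Y(\fr s)}$ defines an order preserving map $f:\cP\to\cP$ with $f(\fr s)\supset\fr s$ and $f\circ f=f$. It is constant on $C$-orbits, hence continuous. There are two cases.

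If $\fr s_{\fr z}\ne[\fr h,\fr h]$, then $\fr s_{\fr z}\in\cP$ and $f(\fr s)\supset\fr s_{\fr z}$ for all $\fr s\in\cP$. By Lemma \ref{order}(ii), $|\cP|$ is contractible. Hence $|\cS|$ is $(r-2)$-connected.

If $\fr s_{\fr z}=[\fr h,\fr h]$, then Lemma \ref{galois} shows that no $\fr s\in\cS$ has $Y(\fr s)=\fr z$. It also shows that $f(\cP)$ consists exactly of the pairwise distinct subalgebras $\fr s_Y$, where $Y$ is a flat other than $0$ and $\fr z$. Passing from $Y$ to its annihilator identifies $f(\cP)$ with the poset of nonzero proper subspaces of $\fr z^*$ spanned by subsets of $R$. By Lemma \ref{order}(i) and Theorem \ref{folkman}, $|\cP|$ is $(r-3)$-connected, and hence so is $|\cS|$.
\end{proof}

\section{The nerve of a triple of Type II}\label{typeII}

\subsection{A distinguished simple factor}
Let $\fr g=\fr g_1\oplus\dots\oplus\fr g_m$ be the decomposition into simple ideals. Every invariant symmetric bilinear form on $\fr g$ is of the form $\sum c_iB_i$, where $B_i$ is the Killing form of $\fr g_i$. We number the ideals so that $c_1\ne0$ for some element of $\mathcal Q(\fr g,\fr h_0)$. This element is definite on $\fr g_1$ and zero on $\fr h_0$, so
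\begin{equation}\label{meet}
\fr h_0\cap\fr g_1=0 .
\end{equation}
Put $\fr g'=\fr g_2\oplus\dots\oplus\fr g_m$, and let $p:\fr g\to\fr g'$ be the projection. The forms with $c_1=0$ make up a hyperplane $\mathcal Q'\subset\mathcal Q(\fr g,\fr h_0)$. Each of them is the pullback under $p$ of a form on $\fr g'$ which vanishes on $p(\fr h_0)$.

\begin{lemma}\label{suppl}
If $\fr s\in\cS$ and $\fr s+\fr g_1=\fr g$, then $\beta(\fr s,\pi_{\fr s}\fr h_0)\ge\beta-1$.
\end{lemma}

\begin{proof}
We have $p(\fr s)=\fr g'$. Hence $p(\fr z_{\fr g}(\fr s))$ is central in $\fr g'$, which gives $\fr z_{\fr g}(\fr s)\subset\fr g_1$. By \eqref{proj} and \eqref{meet}, the map $\pi_{\fr s}$ is injective on $\fr h_0$. So the centres of $\pi_{\fr s}\fr h_0$ and $\fr h_0$ have the same dimension.

By \eqref{proj} we also have $p(\pi_{\fr s}X)=p(X)$ for $X\in\fr h_0$. Therefore the restriction to $\fr s$ of a form in $\mathcal Q'$ vanishes on $\pi_{\fr s}\fr h_0$. The restriction map $\mathcal Q'\to\mathcal Q(\fr s,\pi_{\fr s}\fr h_0)$ is injective, since $p(\fr s)=\fr g'$. Thus $\dim\mathcal Q(\fr s,\pi_{\fr s}\fr h_0)\ge\dim\mathcal Q(\fr g,\fr h_0)-1$.
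\end{proof}

\subsection{Connectivity}

\begin{prop}\label{propII}
The space $|\cS|$ is $(\beta-3)$-connected.
\end{prop}

\begin{proof}
Put $\fr s_1=[\fr h,\fr h]+\fr g_1$. Suppose first that $\fr s_1=\fr g$. Then $p$ maps $\fr h_0$ onto $\fr g'$, and it is injective on $\fr h_0$ by \eqref{meet}. Hence $\fr z=0$ and $\mathcal Q'=0$. So $\beta=1$ and there is nothing to prove.

Suppose now that $\fr s_1\neq\fr g$. By \eqref{meet} we have $\fr s_1\ne[\fr h,\fr h]$, so $\fr s_1$ belongs to the ideal
\[
\cP=\{\fr s\in\cS:\fr s+\fr g_1\ne\fr g\}.
\]
The subalgebra $f(\fr s)=\fr s+\fr g_1=\fr g_1\oplus p(\fr s)$ is semisimple and normalized by $\fr h$. Thus $f:\cP\to\cP$ is a $C$-equivariant order preserving map, and $f(\fr s)$ contains both $\fr s$ and $\fr s_1$. By Lemma \ref{order}(ii), $|\cP|$ is contractible. For $\fr s\in\cS\setminus\cP$ the space $|\cS(\fr s,\pi_{\fr s}\fr h)|$ is $(\beta-4)$-connected, by Lemma \ref{suppl} and induction. Now Lemma \ref{glue} applies with $n=\beta-3$.
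\end{proof}

Propositions \ref{propI} and \ref{propII} complete the proof of Theorem \ref{conn}.

\begin{proof}[Proof of Theorem \ref{main}(a) and (c)]
For $X_{G/H}$, part (a) follows from Proposition \ref{model}, Lemma \ref{betti} and Theorem \ref{conn}. Let $\fr a$ be the Lie algebra of the torus $A$ in the definition of $\Delta_{G/H}$. It is abelian and commutes with $\fr h$, so $\fr h+\fr a$ has derived algebra $[\fr h,\fr h]$. Hence $(\fr g_s,(\fr h+\fr a)_s,\fr h_0)$ is a triple, with the same third entry $\fr h_0=\fr h\cap\fr g_s$ as before. By Proposition \ref{model} we have $\Delta_{G/H}\simeq|\cS(\fr g_s,(\fr h+\fr a)_s)|$, and Theorem \ref{conn} gives the same bound.

Assume that $X_{G/H}$ is not $(b_2-2)$-connected. Then $b_2\ge1$, and $b_3=0$ by (a). So the triple of $G/H$ is of Type I. By Proposition \ref{propI}, the centralizer $\fr k$ of $\fr z$ in $\fr g_s$ satisfies $[\fr k,\fr k]=[\fr h,\fr h]\subset\fr h_0\subset\fr k$. Let $K\subset\tilde G$ be the centralizer of the corresponding torus. It is connected, $H_0$ is normal in $K$, and $K/H_0$ is a torus. Thus $\tilde M=\tilde G/H_0\to\tilde G/K$ is a principal torus bundle over a flag manifold. If $\rk G=\rk H$, then $M$ is simply connected and $H_0$ has the same rank as $K$, so the torus is trivial.
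\end{proof}

\section{The nerve of a space of equal rank}\label{equal}

Let $\rk G=\rk H$. We may assume that $G$ is semisimple and simply connected. Fix a maximal torus of $H$, and let $\Phi_H\subset\Phi$ be the root systems of $H$ and $G$. The set $\cS=\cS(\fr g,\fr h)$ is finite. It is the poset of closed subsystems $\Psi$ with $\Phi_H\subsetneq\Psi\subsetneq\Phi$. Here \emph{closed} means that $\Psi=-\Psi$ and that $\Psi$ contains every root which is a sum of two of its elements. Each element of $\cS$ is a $C$-orbit.

\subsection{The second homology group}
Since $M$ is simply connected, we have
\[
H_2(M;\bb Z)\cong\pi_2(M)\cong\pi_1(H)\cong\bb Z\Phi^\vee/\bb Z\Phi_H^\vee .
\]
Intermediate subalgebras are governed by roots rather than coroots, so we need a comparison.

\begin{lemma}\label{embed}
The group $H_2(M;\bb Z)$ is isomorphic to a subgroup of $\bb Z\Phi/\bb Z\Phi_H$.
\end{lemma}

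\begin{proof}
Both groups split over the irreducible components of $\Phi$, so let $\Phi$ be irreducible. We normalize the inner product so that $\alpha^\vee=\alpha$ for long roots. If all roots are long, the two groups coincide. Otherwise $\alpha^\vee=\ell\alpha$ for short roots, with $\ell=2$ or $3$, and we must show that $\bb Z\Phi_H\cap\bb Z\Phi^\vee=\bb Z\Phi_H^\vee$.

Let $\Sigma$ be the set of short roots of $\Phi$ which belong to a fixed base of $\Phi_H$. It spans the $\bb F_\ell$-vector space $\bb Z\Phi_H/\bb Z\Phi_H^\vee$. So it suffices to show that $\Sigma$ is linearly independent in $V=\bb Z\Phi/\bb Z\Phi^\vee$. Every short root is nonzero in $V$. We use two properties of $\Sigma$. Its Dynkin diagram has no cycle. Moreover, the difference of two of its elements is not in $\Phi$, because $\Phi_H$ is closed.

In types $\mathrm B_n$ and $\mathrm G_2$, the difference of any two non-proportional short roots is a root. Hence $|\Sigma|\le1$.

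In type $\mathrm F_4$ we have $V\cong\bb F_2^2$. Two non-proportional short roots with the same class in $V$ differ by a long root, and two short roots with different classes are not orthogonal. So the elements of $\Sigma$ have distinct classes, and three of them would form a cycle. Hence $\Sigma$ is independent.

In type $\mathrm C_n$ we have $\bb Z\Phi^\vee=2\bb Z^n$, and the class of $\pm e_i\pm e_j$ is the edge $\{i,j\}$ of the complete graph. Two non-proportional short roots on the same edge differ by a root, so the edges of $\Sigma$ are distinct. A linear dependence over $\bb F_2$ would give a cycle of edges. Roots on adjacent edges are not orthogonal, so this would be a cycle in the Dynkin diagram.
\end{proof}

\subsection{Connectivity}

\begin{prop}\label{propp}
Let $p$ be a prime and let $e$ be the dimension of $V=(\bb Z\Phi/\bb Z\Phi_H)\otimes\bb F_p$. Then $|\cS|$ is $(e-3)$-connected.
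\end{prop}

\begin{proof}
We use induction on $|\Phi|$ and may assume $e\ge1$. For a closed subsystem $\Psi\supset\Phi_H$ let $W(\Psi)\subset V$ be the span of the classes of its elements. For a subspace $W\subset V$ let $\Psi_W$ be the set of all roots whose class lies in $W$. This is a closed subsystem containing $\Phi_H$. Consider the ideal
\[
\cP=\{\Psi\in\cS:W(\Psi)\ne V\}.
\]
If $\Psi\in\cS\setminus\cP$, then $(\bb Z\Psi/\bb Z\Phi_H)\otimes\bb F_p$ maps onto $V$. By induction the poset of elements below $\Psi$ is $(e-3)$-connected. By Lemma \ref{glue} it suffices to show that $|\cP|$ is $(e-3)$-connected.

The map $f(\Psi)=\Psi_{W(\Psi)}$ sends $\cP$ to itself, preserves the order, and satisfies $f(\Psi)\supset\Psi$ and $f\circ f=f$. If $\Psi_{\{0\}}\ne\Phi_H$, then $\Psi_{\{0\}}\in\cP$ is contained in every $f(\Psi)$, and $|\cP|$ is contractible by Lemma \ref{order}(ii). If $\Psi_{\{0\}}=\Phi_H$, then $f(\cP)$ is isomorphic to the poset of nonzero proper subspaces of $V$ spanned by classes of roots. In this case we apply Lemma \ref{order}(i) and Theorem \ref{folkman}.
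\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
A subgroup of a finitely generated abelian group needs no more generators than the group itself. By Lemma \ref{embed}, the group $\bb Z\Phi/\bb Z\Phi_H$ therefore needs at least $d$ generators. So there is a prime $p$ with $e\ge d$ in Proposition \ref{propp}, and Proposition \ref{model} finishes the proof.
\end{proof}

\section{Examples and Einstein metrics}\label{examples}

\subsection{Optimality}
We verify Table 1, which proves Theorem \ref{main}(d). We use the well-known fact that the proper part of the lattice $\Pi_n$ of partitions of $n$ points is homotopy equivalent to a wedge of $(n-1)!$ spheres of dimension $n-3$ (see \cite{Bj}).

\smallskip
\noindent{\bf Case of $(S^2)^p\times(S^3)^q$.} Write $S^2=\SU_2/\U_1$ and $S^3=(\SU_2\times\SU_2)/\mathrm{diag}\,\SU_2$. The isotropy representation of the product has $p+q$ inequivalent irreducible summands. Every non-empty proper subset of them spans, together with $\fr h$, a non-toral subalgebra. Thus the nerve is the boundary of a simplex with $p+q$ vertices. It is not $(p+q-2)$-connected, so (a) is optimal for $(b_2,b_3)=(p,q)$.

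\smallskip
\noindent{\bf Case of $\SU_n/T^{n-1}$ and $F^n/\mathrm{diag}\,F$.} The closed subsystems of $\mathrm A_{n-1}$ correspond to partitions. The subalgebras of $\fr f\otimes\bb R^n$ which contain the diagonal are the spaces $\fr f\otimes W$, where $W$ is a unital subalgebra of $\bb R^n$. These also correspond to partitions. In both cases the nerve is the proper part of $\Pi_n$, and the Betti numbers follow from Lemma \ref{betti}. So (a) is also attained on spaces which are not products of smaller pairs $(G,H)$.

\smallskip
\noindent{\bf Case of $\SO_{4n}/(\SO_4)^n$.} The isotropy summands are the inequivalent irreducible modules $\bb R^4_i\otimes\bb R^4_j$ with $i<j$. A set of them spans a subalgebra together with $\fr h$ exactly when the corresponding graph is a disjoint union of complete graphs. So the nerve is again the proper part of $\Pi_n$. Moreover
\[
H_2(M;\bb Z)=\ker\big(\pi_1(\SO_4)^n\to\pi_1(\SO_{4n})\big)=\bb Z_2^{n-1}.
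\]
Hence (b) is optimal for $d=n-1$, with $b_2=0$. For $n=2$ the nerve is empty and $b_2=b_3=0$. On the other hand $b_4=3$, since $\fr h$ has four independent invariant quadratic forms and $\fr g$ has one. So $b_4$ cannot be added to the sum in (a).

\smallskip
\noindent{\bf Case of $\Spin_{28}/\PSO_8$.} The adjoint representation embeds $H=\PSO_8$ in $\SO_{28}$, and the quotient is isotropy irreducible \cite{Wo}. Hence the nerve is empty. The triality automorphism of $\fr{so}_8$ has order three, so it lies in $\SO_{28}$. It normalizes $H$ and permutes the three nontrivial elements of $\pi_1(H)=\bb Z_2^2$ cyclically. The homomorphism $\pi_1(H)\to\pi_1(\SO_{28})=\bb Z_2$ is invariant under this permutation, so it is trivial. Thus $H$ lifts to $\Spin_{28}$, and the simply connected space $\Spin_{28}/H$ has $H_2=\bb Z_2^2$. The conclusion of (b) would make the nerve non-empty, so (b) fails without the rank assumption.

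\begin{remark}\label{cp3}
The nerve of $\SU_4/\U_3$ is empty, hence not contractible. The nerve of $\Sp_2/(\U_1\times\Sp_1)$ is the single point $\fr{sp}_1\oplus\fr{sp}_1$. Both spaces have equal rank and are diffeomorphic to $\bb CP^3$.
\end{remark}

\subsection{Einstein metrics}

\begin{proof}[Proof of Corollary \ref{cor}]
If $X_{G/H}$ is not $q$-connected, then Theorem \ref{main} gives $b_2+b_3-3<q$, and $d-3<q$ in the equal rank case. The hypothesis of the graph theorem implies that $X_{G/H}$ is disconnected (see \cite{BK}), which is the case $q=0$. This proves (a).

If $\tilde H_q(X_{G/H};\bb F)\ne0$, then $X_{G/H}$ is not $q$-connected. By (a) we get $q+1\ge b_2+b_3-1$, and $q+1\ge d-1$ in the equal rank case. Theorem \ref{graev} now provides the Einstein metric. Finally, if $b_2+b_3\ge4$, then $X_{G/H}$ is a simply connected compact polyhedron. If it is not contractible, then by the theorems of Hurewicz and Whitehead it has nonzero reduced homology over $\bb Z$, and hence over some field.
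\end{proof}

\end{document}
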